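# Tight bounds for $\ell_p$ sketching of tensors of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear sketches of $n\times\cdots\times n$ tensors with $q$ modes that can be applied quickly to rank-one tensors and that support $\ell_p$ estimation and sampling. For every $0\le p<2$ we determine the optimal size of such a sketch in the tensor-network model, up to a constant factor in the exponent. It is

$$\Big(\frac{2\log n}{q}\Big)^{\Theta(q)}\quad\text{for } q\le\log n,\qquad\qquad 2^{\Theta(q^{1/3}\log^{2/3}n)}\quad\text{for } q\ge\log n .$$

For $p=2$, size polynomial in $q$ is known to suffice. Our upper bound gives near-linear-time $\ell_0$ sampling for every fixed $q$, and it improves the best known space bound for streaming independence testing. Our lower bound allows arbitrary decoders. Its proof also rules out constant-distortion Khatri–Rao $\ell_1$ embeddings of polylogarithmic dimension.

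## 1. Introduction

Throughout, $q,n\ge2$, $\log$ is to base two, $L=\log n$ and $N=n^q$. For $X\in\mathbb R^{[n]^q}$ and $0\le p\le2$, put

$$F_p(X)=\sum_i|X_i|^p,\qquad \mu_X(i)=|X_i|^p/F_p(X),$$

where $|z|^0=\mathbf 1[z\ne0]$. A *sketch* is a random matrix $S$, chosen independently of $X$. A decoder sees $SX$ and the random choices, and must estimate $F_p(X)$ or sample from $\mu_X$. We want to compute $S(x_1\otimes\cdots\otimes x_q)$ quickly from the factors $x_j$.

### Previous work

For $p=2$, Ahle et al. [1], following Pham and Pagh [16], achieved polynomial dependence on $q$. See [5, 6] for recent developments.

The case $p=1$ arose in the work of Indyk and McGregor [9] on independence testing. Braverman and Ostrovsky [4] obtained a $(1\pm\varepsilon)$-estimate with size $(L/\varepsilon)^{q^{O(q)}}$. The best previous bound, due to Li, Woodruff and Yasuda [12], is

$$2^{O(q^2)}(qL/\varepsilon)^{O(q)}.$$

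For $q\ge L$, merging modes before applying their sketch gives time $2^{O((qL)^{2/3})}$ for constant $\varepsilon$.

Swartworth and Woodruff [18] constructed near-linear-time $\ell_0$ samplers and $\ell_1$ embeddings for $q=2,3$. They asked for a technique that handles more modes. They also asked whether *Khatri–Rao* sketches, whose rows are rank-one tensors, can match their bounds.

Known lower bounds concern one-sided $\ell_1$ embeddings of matrices [12], or rank-one measurements under restrictions such as good conditioning [15]. To my knowledge, nothing excluded an $\ell_0$ or $\ell_1$ analogue of [1]. Polynomial dependence on $q$ was recently achieved for the $\ell_1$ distance between mixtures of product distributions [3], using a compression that depends on the input.

### Results

Define

$$\Phi=\Phi(q,n)=\begin{cases}q\log(2L/q),&q\le L,\\ q^{1/3}L^{2/3},&q\ge L.\end{cases}$$

View the rows of $S$ as functions on $[n]^q$. For $J\subseteq[q]$, let $V_J\subseteq\mathbb R^{[n]^J}$ be the span of all functions obtained from a row by fixing the indices outside $J$. The **width** of $S$ is the least $B$ for which some rooted binary tree with leaves $1,\dots,q$ satisfies $\dim V_J\le B$ whenever $J$ is the set of leaves below a node. In particular, the rank of $S$ is at most its width.

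Width is a lower bound on the cost of tensor-network algorithms [2]. Suppose $S(x_1\otimes\cdots\otimes x_q)$ is computed by pairwise contractions in any tensor network containing each $x_j$ once. The contraction order defines a tree, and some tensor encountered has at least $\operatorname{width}(S)$ entries. The sketches of [1, 12, 16, 18] all have width at most polynomial in their running time.

**Theorem 1.** For $0<\varepsilon<1/2$ there are $M=2^{O(\Phi)}\varepsilon^{-O(1)}$ and a random $\{0,\pm1\}$ matrix $S$ with the following properties. It has at most $M$ rows, width at most $M$, and a description of at most $M$ bits. It can be applied to $x_1\otimes\cdots\otimes x_q$ in $M\sum_j\operatorname{nnz}(x_j)$ operations. For every $p\in[0,2]$ and every $X$, a decoder using $Mn$ operations outputs:

1. an estimate lying in $(1\pm\varepsilon)F_p(X)$ with probability at least $1-\varepsilon$;
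2. if $X\neq0$, an index whose law is within total variation distance $\varepsilon$ of $\mu_X$.

The lower bounds hold for much weaker guarantees. Let $D\ge1$.

- A *$D$-estimator* outputs, for every $X$, a value in $[F_p(X),DF_p(X)]$ with probability at least $2/3$.
- A *$D$-sampler* outputs an element of $A$ with probability at least $0.49$, for every $X\ne0$ and every set $A$ with $\mu_X(A)\ge1-1/(100D)$.

A sampler with total variation error at most $1/2$ is a $D$-sampler. So is a sampler with success probability $1/2$ and pointwise distortion $D$, as in [18].

**Theorem 2.** Fix $0\le p<2$. There is $c>0$ such that, whenever $\Phi\ge1/c$, no sketch of width at most $2^{c\Phi}$ supports a $2^{c\Phi}$-estimator or a $2^{c\Phi}$-sampler. The tree may be random.

Thus the optimal width is $2^{\Theta(\Phi)}$. For $2\times\cdots\times2$ tensors it is $2^{\Theta(q^{1/3})}$.

**Theorem 3.** Fix $q$ and $0\le p<2$, and let $n\to\infty$. Let $S$ be a Khatri–Rao sketch with $m$ rows.

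1. If $S$ supports a $D$-estimator or a $D$-sampler, then $mD=\Omega\big(L^{q-1}/(\log L)^{q+1}\big)$.
2. If each $X$ satisfies $\|X\|_1\le\|SX\|_1\le D\|X\|_1$ with probability at least $2/3$, then $D=\Omega\big(L^{q-1}/\log^q(mL)\big)$.

So Khatri–Rao sketches cannot match the embeddings of [18], even for two modes.

**Corollary 4.** Given a stream of $T\ge2$ tuples in $[n]^q$, the total variation distance between their empirical distribution and the product of its marginals can be $(1\pm\varepsilon)$-approximated in one pass, with probability at least $1-\varepsilon$, using $2^{O(\Phi)}\varepsilon^{-O(1)}\log T$ bits.

This removes the factor $2^{O(q^2)}$ from [12] and makes the exponent of $1/\varepsilon$ independent of $q$. The factor $2^{O(\Phi)}$ is $n^{o(1)}$ for all $q=o(\log n)$, whereas the earlier bound needed $q=o(\sqrt{\log n})$.

**Scope.** Theorem 2 concerns width and real inputs. It is not a time lower bound for unrestricted algorithms. The sampling guarantee in Theorem 1 is in total variation, whereas that of [18] is pointwise up to a constant factor.

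### Ideas

The sketch alternately subsamples and hashes, as in [7, 10], and absorbs the modes recursively, as in [1]. This recovers an entry if the sampling rates track the masses of its prefixes. The difficulty is the number of rate schedules needed.

We show that if the modes are put in random order, then $2^{O(\Phi)}$ schedules suffice for every tensor (Section 2). The exponent has a simple explanation. Describing a $q$-step random walk with steps of size $L$ to accuracy $s$ takes about $qL^2/s^2$ bits, and tolerating error $s$ costs $2^{O(s)}$ hash buckets. These costs balance at $s=q^{1/3}L^{2/3}$.

An entry may be recovered under many schedules. We correct this overcounting by storing a crude sketch inside each bucket of an accurate one (Sections 3 and 4).

For the lower bound (Section 5), we plant a rank-one tensor whose factors have random sparsities. A low-dimensional space can attend to only a few sparsity scales at each coordinate, and the resulting losses multiply across the modes. The planted tensor then disappears in heavy-tailed noise. Heavy-tailed inputs were used for embedding lower bounds in [12, 20].

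## 2. Few schedules suffice

A *schedule* is a nondecreasing integer sequence $\ell=(\ell_0,\dots,\ell_q)$ with $\ell_0=0$. If $q>L$, we assume that $q$ is a power of two. This is achieved by replacing $X$ with $X\otimes e_1\otimes\cdots\otimes e_1$, which changes $\Phi$ by a constant factor.

Let $\mu$ be any distribution on $[n]^q$. Draw $I\sim\mu$ and an independent uniform permutation $\pi$ of $[q]$. The *profile* of $I$ is

$$h_t=-\log\mu\{i: i_{\pi(u)}=I_{\pi(u)}\text{ for all }u\le t\},\qquad 0\le t\le q .$$

**Proposition 5.** For $0<\gamma<1/2$ there are an integer $w=O(\Phi+\log(1/\gamma))$ and a family $\mathcal H$ of at most $2^w$ schedules such that, for every $\mu$,

$$\Pr\big[\exists\,\ell\in\mathcal H:\ \|h-\ell\|_\infty\le w\big]\ge1-\gamma .$$

The schedules have entries at most $2^w$ and can be listed in time $2^{O(w)}$.

Suppose first that $q\le L$. With probability at least $1-\gamma$ we have $h_q\le qL+\log(1/\gamma)$. Round each $h_t$ down to a multiple of $q+\lceil\log(1/\gamma)\rceil$. There are at most $\binom{q+\lfloor L\rfloor}{q}\le(2eL/q)^q$ outcomes, which proves this case.

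For the rest of the section let $q>L$. Put

$$s=\Phi+\ln(1/\gamma),\qquad \Lambda=\ln(nq).$$

Then $s\ge L$, $s^3\ge qL^2$ and $\Lambda=O(\sqrt{sL})$.

For $j\notin\{\pi(1),\dots,\pi(t-1)\}$, let $f^*_t(j)$ be minus the natural logarithm of the conditional probability of the value $I_j$ in coordinate $j$, given $I_{\pi(1)},\dots,I_{\pi(t-1)}$. Put

$$f_t=\min(f_t^*,\Lambda),\qquad y_t^*=f^*_t(\pi(t)),\qquad y_t=f_t(\pi(t)).$$

Thus $h_t\ln2=y_1^*+\dots+y_t^*$. Let $\mathbb E_t$ denote expectation given $\pi$ and $I_{\pi(1)},\dots,I_{\pi(t-1)}$. Summing over the $n$ values of $I_{\pi(t)}$, and using $ne^{-\Lambda}=1/q$, gives

$$\mathbb E_te^{y_t}\le n,\qquad \mathbb E_te^{(y^*_t-y_t)/2}\le1+\tfrac1q,\qquad \mathbb E_te^{y_t-f_u(\pi(t))}\le1+\tfrac1q\quad(u\le t).\tag{1}$$

The first bound implies $\mathbb E_ty_t^2=O(L^2)$.

The next lemma says that later increments exceed earlier ones by no more than a random-walk fluctuation.

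**Lemma 6.** Let $u_k<t_k$, for $1\le k\le r$, be $2r$ distinct times. For $0\le\lambda\le1/(15\Lambda)$,

$$\mathbb E\exp\Big(\lambda\sum_k(y_{t_k}-y_{u_k})\Big)\le\exp\big(1+O(\lambda^2L^2r)\big).$$

*Proof.* Put $\beta=3\lambda\le1$ and $z_k=f_{u_k}(\pi(t_k))$. Write $\beta\sum_k(y_{t_k}-y_{u_k})=E_1+E_2+E_3$, where

$$E_1=\beta\sum_k(y_{t_k}-z_k),\qquad E_2=\sum_k\big(\beta(z_k-y_{u_k})-3\beta^2y_{u_k}^2\big),\qquad E_3=3\beta^2\sum_ky_{u_k}^2 .$$

By Hölder's inequality it suffices to bound each $\mathbb Ee^{E_j}$. Iterating the third bound in (1) and applying Jensen's inequality gives $\mathbb Ee^{E_1}\le e$. Since $3\beta^2y_t^2\le1$, we have $\mathbb E_te^{3\beta^2y_t^2}\le1+O(\beta^2L^2)$. Hence $\mathbb Ee^{E_3}\le e^{O(\beta^2L^2r)}$.

For $E_2$ we use conditional symmetry, in the spirit of [8]. Order the pairs so that $u_1<u_2<\cdots$. Condition on $I$, on the unordered sets $\{\pi(u_k),\pi(t_k)\}$, and on $\pi$ at all other times. The orientations of the pairs are now independent fair bits.

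The first $k-1$ bits determine $\pi(1),\dots,\pi(u_k-1)$, and hence $f_{u_k}$. Let $a\le b$ be the two values of $f_{u_k}$ on the $k$th set, and put $x=\beta(b-a)\in[0,1/5]$. Averaging the $k$th factor of $e^{E_2}$ over the $k$th bit gives

$$\frac{e^{x-3\beta^2a^2}+e^{-x-3\beta^2b^2}}2\le\frac{e^x+e^{-x-3x^2}}2\le\frac12\Big(1+x+x^2+\frac1{1+x+3x^2}\Big)\le1 .$$

The last step holds because $4x+3x^2\le1$. Therefore $\mathbb Ee^{E_2}\le1$. ∎

*Proof of Proposition 5 for $q>L$.* We compress the Haar coefficients of $(y_t)$. Fix a power of two $m\le q/2$. Let $Y_1,\dots,Y_{q/m}$ be the sums of $y$ over consecutive blocks of length $m$, and put $\Delta_a=\Delta_{m,a}=Y_{2a}-Y_{2a-1}$.

For every set $A=\{a_1<\dots<a_r\}$, either sign, and $0\le\lambda\le1/(30\Lambda)$, we claim that

$$\mathbb E\exp\Big(\pm\lambda\sum_{a\in A}\Delta_a\Big)\le\exp\big(1+\lambda mL+C\lambda^2L^2m|A|\big).\tag{2}$$

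For the plus sign, this is Lemma 6. For the minus sign, note that

$$-\sum_{a\in A}\Delta_a\le Y_{2a_1-1}+\sum_{k<r}\big(Y_{2a_{k+1}-1}-Y_{2a_k}\big).$$

The last sum again subtracts earlier blocks from later ones, and all its blocks are distinct. Cauchy–Schwarz, Lemma 6 and the bound $\mathbb Ee^{2\lambda Y_a}\le n^{2\lambda m}$ from (1) now give (2).

For $\theta>0$ we have $\sum_a(\pm\Delta_a-\theta)_+=\max_A\sum_{a\in A}(\pm\Delta_a-\theta)$. Multiplying (2) by $e^{-\lambda\theta|A|}$ and summing over $A$ gives

$$\mathbb E\exp\Big(\lambda\sum_a(\pm\Delta_a-\theta)_+\Big)\le\exp\Big(1+\lambda mL+\frac qm\,e^{C\lambda^2L^2m-\lambda\theta}\Big).\tag{3}$$

Let $\rho=(s^2/(mL^2))^{1/8}$, so that $q/m\le s\rho^8$. For a small absolute constant $c>0$, choose

$$(\theta,\lambda)=\begin{cases}(s/\rho,\ c\rho^2/s),&\rho\ge1,\\ (s\rho,\ c\rho^8/s),&\rho<1.\end{cases}$$

In both cases

$$\lambda\le\frac c{\sqrt{sL}}\le\frac1{30\Lambda},\qquad \lambda mL\le s,\qquad \lambda^2L^2m\le1,\qquad \frac qme^{-\lambda\theta}=O(s).$$

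So the right side of (3) is $e^{O(s)}$. Define $k_a=\operatorname{sign}(\Delta_a)\lfloor(|\Delta_a|-\theta)_+/\theta\rfloor$, so that $|\Delta_a-\theta k_a|\le2\theta$. Apply Markov's inequality and a union bound over the $2\log q$ choices of $m$ and sign. With probability at least $1-\gamma/2$, every $m$ satisfies

$$\sum_a|k_a|=O\Big(\frac s{\lambda\theta}\Big)=\begin{cases}O(s/\rho),&\rho\ge1,\\ O(s/\rho^9),&\rho<1.\end{cases}\tag{4}$$

The number of integer vectors of dimension $d$ and $\ell_1$ norm at most $E$ is at most $(4ey/x)^x$, where $x=\min(d,E)$ and $y=\max(d,E)$. Here $d\le s\rho^8$. So the logarithm of the number of vectors satisfying (4) is

$$O\big(s\rho^{-1}\log(2\rho)\big)\ \text{ if }\rho\ge1,\qquad O\big(s\rho^8\log(2/\rho)\big)\ \text{ if }\rho<1 .$$

As $m$ varies, $\rho$ runs through a geometric progression. These logarithms therefore sum to $O(s)$, and so do the values of $\theta$.

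The partial sums $H_t=y_1+\dots+y_t$ satisfy

$$H_t=\frac tqH_q-\sum_{m,a}\Delta_{m,a}\phi_{m,a}(t),$$

where $\phi_{m,a}$ is the tent function of height $1/2$ on $[2m(a-1),2ma]$. Replace each $\Delta_{m,a}$ by its approximation $\theta k_a$, and round $H_q\in[0,q\Lambda]$ to an integer. This changes $H$ by $O(s)$ in the supremum norm. Under (4), the result lies in an explicit family of $e^{O(s)}$ paths that does not depend on $\mu$.

By (1), $\sum_t(y_t^*-y_t)=O(s)$ with probability at least $1-\gamma/2$. So with probability at least $1-\gamma$, one of these paths, divided by $\ln 2$, is within $O(s)$ of $h$. Finally, replace each rescaled path by the integer part of its running maximum. Since $h$ is nondecreasing, this adds at most $1$ to the error. ∎

## 3. Chains of subsampled hash maps

Fix $p\in[0,2]$. A *gauge* on a real vector space is a function $\nu(z)=\sum_k\alpha_k|\langle c_k,z\rangle|^p$ with all $\alpha_k\ge0$. For pairwise independent uniform signs $\sigma_e$, every gauge satisfies

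$$\sqrt{\nu(z\pm z')}\le\sqrt{\nu(z)}+\sqrt{\nu(z')},\qquad \mathbb E\,\nu\Big(\sum_e\sigma_ez_e\Big)\le\sum_e\nu(z_e).\tag{5}$$

The first inequality follows from subadditivity of $|\cdot|^{p/2}$ and the Euclidean triangle inequality. The second is immediate for $p=0$. For $p>0$ it follows from $\mathbb E|\sum\sigma_ea_e|^p\le(\sum a_e^2)^{p/2}\le\sum|a_e|^p$.

A *chain* is specified by a schedule $\ell$ with at most $q$ steps, a power of two $B$, and an odd integer $R$. It has one layer for each step. In layer $t$, each *edge* $e\in[B]\times[n]$ receives:

- a bit $\xi_e$ with mean $2^{-(\ell_t-\ell_{t-1})}$;
- a uniform sign $\sigma_e$ and a uniform target $b_e\in[B]$;
- further uniform signs $\sigma^r_e$ and targets $b_e^r$, for $1\le r\le R$.

Each of these families is pairwise independent over $e$. Different families and different layers are independent.

The empty word is *alive*, with state $1$ and sign $+1$. A word $v=ua$ of length $t$ has parent $v^-=u$ and uses the edge $e(v)=(\operatorname{state}(u),a)$ in layer $t$. It has state $b_{e(v)}$ and sign $\sigma(v)=\sigma(u)\sigma_{e(v)}$. It is alive if $u$ is alive and $\xi_{e(v)}=1$. Thus it is alive with probability $2^{-\ell_t}$.

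Given vectors $(z_v)_{v\in[n]^d}$, the *read-outs* at depth $d$ are

$$Z^r(j)=\sum_{\substack{v\in[n]^d\text{ alive}\\ b^r_{e(v)}=j}}\sigma^r_{e(v)}\,\sigma(v^-)\,z_v\qquad(r\le R,\ j\in[B]).$$

Given a gauge $\nu$, put $\tilde\nu(v)=\operatorname{median}_r\nu\big(Z^r(b^r_{e(v)})\big)$ and $\Gamma=\sum_v\nu(z_v)$.

Let $T$ be a fixed prefix-closed set of words with at most $K2^{\ell_t}$ words of each length $t$, where $K\ge1$. Let $A_t$ be the set of alive words of $T$ of length $t$.

**Lemma 7.** For every $r$, we have $\mathbb E\big[2^{\ell_d}\sum_j\nu(Z^r(j))\big]\le\Gamma$. Moreover, let $0<\eta<1$, $B\ge(qK/\eta)^C$ and $R\ge C\log(Bn/\eta)$, for a large absolute constant $C$. Then, with probability at least $1-\eta$, both of the following hold.

(a) For all $t\le d$, $|A_t|\le8qK/\eta$ and the words in $A_t$ have distinct states.

(b) Every alive child $v$ of a word in $A_{d-1}$ satisfies
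$$\big|\sqrt{\tilde\nu(v)}-\sqrt{\nu(z_v)}\big|\le\eta^2\sqrt{2^{-\ell_d}\Gamma}.$$

*Proof.* If $\Gamma=0$, all gauge values below vanish by (5). Otherwise scale $\nu$ so that $\Gamma=1$. For a shorter word $v$, let $z_v$ be the array $(z_{vv'})_{v'}$, and extend $\nu$ to arrays by summing over entries. For an edge $e$ in layer $t$, define

$$P_e=\sum_{\substack{v\in[n]^t\text{ alive}\\ e(v)=e}}\sigma(v^-)z_v,\qquad Q_t=2^{\ell_t}\sum_e\nu(P_e).$$

For an edge $(j,a)$ in the next layer,

$$P_{(j,a)}=\xi_{(j,a)}\Big(\sum_{e:\,b_e=j}\sigma_eP_e\Big)_a,$$

where the subscript $a$ selects the subarray with next symbol $a$. By (5), $\mathbb EQ_{t+1}\le\mathbb EQ_t$, and $\mathbb EQ_1=\Gamma$. Since $Z^r(j)=\sum_{e:\,b_e^r=j}\sigma_e^rP_e$, the first claim follows.

Also $\mathbb E|A_t|\le K$. Put $K'=8qK/\eta$, and let $\mathcal E_t$ be the event that $|A_j|,Q_j\le K'$ for all $1\le j\le t$. Then $\Pr[\mathcal E_d]\ge1-\eta/4$. The event $\mathcal E_t$ and the set $A_t$ are determined before the signs and targets of layer $t$ are drawn. So the probability that $\mathcal E_d$ holds and two words of some $A_t$ share a state is at most $qK'^2/B\le\eta/4$.

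For alive $v$, define the noise $N_v=P_{e(v)}-\sigma(v^-)z_v$. Let $D_t=2^{\ell_t}\sum_v\nu(N_v)$, where the sum is over alive children of words in $A_{t-1}$. Then $D_1=0$. If $va$ is alive and $e=e(v)$, then

$$N_{va}=\Big(\sigma_eN_v+\sum_{e'\ne e:\ b_{e'}=b_e}\sigma_{e'}P_{e'}\Big)_a .$$

Condition on the layers before $t$ and on the bits of layer $t$. Average over the bits of layer $t+1$, then over the signs of layer $t$, then over its targets. By (5), the conditional mean of $D_{t+1}$ is at most $D_t+|A_t|Q_t/B$. By induction,

$$\mathbb E[\mathbf 1_{\mathcal E_d}D_d]\le qK'^2/B\le\eta^5/16.$$

Thus $D_d\le\eta^4/4$ on $\mathcal E_d$, except with probability $\eta/4$.

Finally, fix everything except the read-out signs and targets, and assume $\mathcal E_d$. For each edge $e$ of layer $d$,

$$\mathbb E\,\nu\big(Z^r(b_e^r)-\sigma^r_eP_e\big)\le2^{-\ell_d}K'/B.$$

So this gauge value is at most $2^{-\ell_d}\eta^4/4$ with probability at least $0.9$. By Chernoff and union bounds, except with probability $\eta/4$, this holds for a majority of the $r$ at each of the $Bn$ edges. The triangle inequality in (5) now gives (b). ∎

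The next lemma adapts the second-moment calculation for percolation on trees [13].

**Lemma 8.** Let $g:[n]^d\to[0,\infty)$ be supported in $T$, and extend it to shorter words by $g(u)=\sum_vg(uv)$. Suppose $g(\emptyset)\le1$ and $g(u)\le K2^{-\ell_{|u|}}$ for all $u$. Then there is a random variable $G^*\ge0$, with mean $g(\emptyset)$ and variance at most $qK$, which equals $2^{\ell_d}\sum_{v\in A_d}g(v)$ whenever Lemma 7(a) holds.

*Proof.* The process $G_t=2^{\ell_t}\sum_{u\in A_t}g(u)$ is a martingale. Stop it at the first $t$ for which two words of $A_t$ share a state, or at $d$. Let $G^*$ be the stopped value. If the process has not stopped by time $t-1$, then the children of $A_{t-1}$ use distinct edges. The next increment then has conditional variance at most

$$2^{\ell_t+\ell_{t-1}}\sum_{u\in A_{t-1}}\sum_ag(ua)^2\le KG_{t-1}.$$

Take expectations and sum over $t$. ∎

## 4. Proof of Theorem 1

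It suffices to achieve errors $O(\varepsilon)$ for small $\varepsilon$. Apply Proposition 5 with $\gamma=\varepsilon^3$. Enlarge $w$ so that $2^w\ge\max(qL,\varepsilon^{-3},2^{10})$. We still have $w=O(\Phi+\log(1/\varepsilon))$.

Draw $\pi$ and relabel the modes in that order. Assume $X\ne0$, since the decoder can answer $0$ when $SX=0$. For a word $u$, let $X_u$ be the subtensor with prefix $u$. Put $F=F_p(X)$ and $\mu(u)=F_p(X_u)/F$.

### 4.1 Crude estimates for all prefixes

We define a random gauge $\nu_t$ on tensors with $q-t$ modes. Put $\nu_q(z)=|z|^p$. For $t<q$ and each $\ell\in\mathcal H$, draw $2^{7w}$ independent chains with schedule $(\ell_{t+j}-\ell_t)_{0\le j\le q-t}$. Choose their parameters by Lemma 7 with $K=2^{2w}$ and $\eta=2^{-7w}$.

Given a tensor $Y$, use its entries as the data $z_v$. Let $\nu_t(Y)$ be the average of $2^{\ell_q-\ell_t}\sum_j|Z^r(j)|^p$ over all these chains and all $r$. Lemma 7 gives

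$$\mathbb E\,\nu_t(Y)\le F_p(Y).\tag{6}$$

We use the following terms.

- An index $i$ is *covered* by $\ell\in\mathcal H$ if its profile is within $w$ of $\ell$.
- A word $u$ with $\mu(u)>0$ is *rich* if covered indices carry at least half its mass.
- A word $u$ with $\mu(u)>0$ is *accurate* if $2^{-11w}\le\nu_{|u|}(X_u)/F_p(X_u)\le2^{2w}$.
- An index is *good* if it is covered and all its prefixes, including the empty one, are accurate.

**Claim.** Given $\pi$, each rich word is accurate with probability at least $1-2\cdot2^{-2w}$.

*Proof.* Let $u$ be rich, with $t=|u|<q$; the case $t=q$ is trivial. By (6), the upper inequality fails with probability at most $2^{-2w}$.

For the lower inequality, choose $\ell$ covering at least a $2^{-w-1}$ fraction of the mass of $u$. Put $g(v)=\mu(uv)/\mu(u)$ if $\ell$ covers $uv$, and $g(v)=0$ otherwise. Let $T$ consist of the prefixes of the support of $g$. For $v\in T$ of length $j$, the ratio $\mu(uv)/\mu(u)$ is within a factor $2^{2w}$ of $2^{-(\ell_{t+j}-\ell_t)}$. So Lemmas 7 and 8 apply to each chain drawn for $\ell$, and

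$$\Pr[G^*>0]\ge\frac{g(\emptyset)^2}{1+qK}\ge2^{-5w-3}.$$

With probability at least $2^{-5w-3}-\eta\ge2^{-6w}$, therefore, (a) and (b) hold and some $v$ with $g(v)>0$ is alive. By (b),

$$2^{\ell_q-\ell_t}\tilde\nu(v)\ge2^{-2w-2}F_p(X_u).$$

The average over $r$ for this chain is then at least $2^{-2w-3}F_p(X_u)$. One of the $2^{7w}$ chains succeeds, except with probability $e^{-2^w}\le2^{-2w}$. Since $\nu_t$ averages over at most $2^{8w}$ chains, the claim follows. ∎

The minimal non-rich words have disjoint sets of extensions. So the indices with a non-rich prefix have mass at most twice the uncovered mass. An index that is itself rich is covered. The expected mass of indices that are not good is therefore at most $2\gamma+2q2^{-2w}\le4\varepsilon^3$.

By Markov's inequality and (6), with probability at least $1-5\varepsilon$,

$$\mu(\text{good})\ge1-\varepsilon^2,\qquad \sum_{|u|=t}\nu_t(X_u)\le2^{2w}F\quad\text{for all }t.\tag{7}$$

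Fix $\pi$ and gauges satisfying (7), and write $\hat F=\nu_0(X)$. A good index exists, so $2^{-11w}F\le\hat F\le2^{2w}F$.

### 4.2 Dividing each entry among the schedules

Put $\hat h(u)=\log\big(\hat F/\nu_{|u|}(X_u)\big)$, allowing the value $+\infty$. For an index $i$, let $\hat{\mathbf h}(i)$ be the sequence of these values along its prefixes. If $i$ is good, this sequence is within $13w$ of the true profile, and hence within $14w$ of some member of $\mathcal H$.

For a sequence $h$, define

$$a_\ell(h)=\big(14w+1-\|h-\ell\|_\infty\big)_+,\qquad \omega_\ell(h)=\frac{a_\ell(h)}{\max\big(1,\sum_{\ell'\in\mathcal H}a_{\ell'}(h)\big)},\qquad \psi_\ell(h)=\hat F\,2^{\ell_q-h_q}\omega_\ell(h).$$

Then $\sum_\ell\omega_\ell(\hat{\mathbf h}(i))\le1$, with equality for good $i$. Since $\nu_q=|\cdot|^p$,

$$\psi_\ell(\hat{\mathbf h}(i))=2^{\ell_q}|X_i|^p\,\omega_\ell(\hat{\mathbf h}(i)).\tag{8}$$

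Each $\omega_\ell$ is $(|\mathcal H|+1)$-Lipschitz in the supremum norm. So $\psi_\ell$ is $2^{O(w)}F$-Lipschitz within distance $14w+3$ of $\ell$.

### 4.3 The sketch and its decoder

For each $\ell\in\mathcal H$, draw $2^{31w}$ fresh chains. Choose their parameters by Lemma 7 with $K=2^{28w}$ and $\eta=2^{-C'w}$, for a large constant $C'$. For each chain and each depth $t$, form the read-outs of the data $(X_v)_{v\in[n]^t}$.

**The sketch stores the linear measurements defining $\nu_t$, applied to each of these read-outs, together with those defining $\nu_0(X)$.** None of these measurements depends on $p$.

The decoder explores each chain from the empty word. For every alive child $v$ of a retained word, it computes $\tilde h(v)=\log(\hat F/\tilde\nu(v))$. It retains $v$ if $|\tilde h(v)-\ell_{|v|}|\le14w+2$. It gives each retained index $i\in[n]^q$ the weight $2^{-31w}\psi_\ell(\tilde{\mathbf h}(i))$, where $\tilde{\mathbf h}(i)$ lists the values of $\tilde h$ along $i$, starting from $0$.

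The estimate is the total weight over all chains. The sample is drawn in proportion to weight. The decoder answers arbitrarily if $\hat F=0$, if the total weight is zero, or if a chain retains more than $8qK/\eta$ words of one length.

**Decoding error.** Let $T^\ell$ consist of the words all of whose prefixes $u$ satisfy $|\hat h(u)-\ell_{|u|}|\le14w+3$. By (7), $\sum_{|u|=t}\nu_t(X_u)\le2^{13w}\hat F$. Hence $T^\ell$ has at most $K2^{\ell_t}$ words of length $t$.

With probability at least $1-\varepsilon$, conclusions (a) and (b) of Lemma 7 hold for $T^\ell$ in every chain and at every depth. Assume this. Let $v$ be an alive child of a word in $T^\ell$. If either $\hat h(v)$ or $\tilde h(v)$ is at most $\ell_{|v|}+14w+3$, then (b) gives

$$|\tilde h(v)-\hat h(v)|\le4\eta^2\sqrt K\le1 .$$

By induction on length, every retained word lies in $T^\ell$, and every alive $i$ with $\omega_\ell(\hat{\mathbf h}(i))>0$ is retained. By (a), the size limit is never exceeded.

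Define the ideal weights

$$\hat\mu(i)=\frac{2^{-31w}}F\sum_{\text{chains}}\mathbf 1[i\text{ alive}]\,\psi_\ell(\hat{\mathbf h}(i)).$$

After division by $F$, the decoded weights differ from $\hat\mu$ in $\ell_1$ norm by at most

$$2^{O(w)}\cdot\frac{8qK}\eta\cdot4\eta^2\sqrt K=2^{O(w)}\eta .$$

The implied constants do not depend on $C'$, so this is at most $\varepsilon$ when $C'$ is large.

**Sampling error.** By (8), $\mathbb E\hat\mu(i)\le\mu(i)$, with equality for good $i$. By (7) and Markov's inequality, the indices that are not good contribute at most $\varepsilon$ to $\hat\mu$, except with probability $\varepsilon$.

For the good indices, apply Lemma 8 to

$$g(i)=\mu(i)\,\omega_\ell(\hat{\mathbf h}(i))\,\mathbf 1[i\text{ good}].$$

Its hypothesis holds because $g(u)>0$ implies that $u$ is accurate and $\hat h(u)\ge\ell_{|u|}-14w-1$. This gives $g(u)\le\mu(u)\le2^{27w+1}2^{-\ell_{|u|}}$.

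The variable $2^{-31w}\sum_{\text{chains}}G^*$ has mean $\mu(\text{good})$ and variance at most $2^{w}qK2^{-31w}\le\varepsilon^3$. Chebyshev's inequality now shows that $\hat\mu$ has total mass $1\pm O(\varepsilon)$ with probability $1-O(\varepsilon)$. This proves the estimation guarantee.

For every set $A$, the sample lies in $A$ with probability at most $\mathbb E\hat\mu(A)+O(\varepsilon)\le\mu(A)+O(\varepsilon)$. This proves the sampling guarantee.

**Resources.** The number of chains, the values of $B$ and $R$, and the number of rows are all $2^{O(w)}$. Each pairwise independent family has a seed of $O(2^w+\log(Bn))$ bits. The decoder examines $2^{O(w)}n$ words and stores $2^{O(w)}$ of them.

Each row of $S$ comes from one chain, or from two chains joined end to end. It therefore has the form

$$i\longmapsto M_1(i_1)M_2(i_2)\cdots M_q(i_q).\tag{9}$$

The matrices $M_t(a)$ have size $2^{O(w)}$, and each of their rows has at most one nonzero entry, equal to $\pm1$. So the entries of $S$ lie in $\{0,\pm1\}$. The width is $2^{O(w)}$, using the tree whose internal nodes are the prefixes of the order $\pi$. On a rank-one tensor, (9) evaluates to $\prod_t\sum_ax_t(a)M_t(a)$, which gives the running time. ∎

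*Proof of Corollary 4.* Let $f$ be the tensor of counts and let $f_t$ be its marginals. Maintain $Sf$ and all the matrices $\sum_af_t(a)M_t(a)$. At the end, compute $S(T^{q-1}f-f_1\otimes\cdots\otimes f_q)$, decode with $p=1$, and divide by $2T^q$. The stored integers have $O(q\log T)$ bits. By the Lipschitz bound in Section 4.2, the decoder needs only $O(w)$ bits of relative precision. ∎

## 5. Lower bounds

Fix $0\le p<2$. Constants in this section may depend on $p$. We write $\operatorname{avg}$ for the uniform average over coordinates.

### 5.1 Lewis weights

The following lemma is standard [11, 17]. We include the short proof.

**Lemma 9.**

(i) Let $p>0$, and let finitely many nonzero vectors $s_a$ span $\mathbb R^m$. After an invertible linear change of coordinates, $s_a=w_a^{1/p}u_a$ for unit vectors $u_a$ and weights satisfying $\sum_aw_au_au_a^{\top}=I$. In particular, $\sum_aw_a=m$.

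(ii) Let $p\ge0$, and let $V\subseteq\mathbb R^\Omega$ have dimension at most $d$. There is $\tau:\Omega\to[0,\infty)$ with $\operatorname{avg}\tau\le d$ such that $|f(a)|^p\le\tau(a)\operatorname{avg}|f|^p$ for all $f\in V$ and $a\in\Omega$.

*Proof.* (i) Minimize the coercive function $\sum_a\|As_a\|_2^p$ subject to $\det A=1$. At a minimizer, $\sum_a\|As_a\|_2^{p-2}(As_a)(As_a)^\top$ is a multiple of $I$. Rescale $A$.

(ii) For $p>0$, use (i) to write the elements of $V$ as $f(a)=w_a^{1/p}\langle z,u_a\rangle$, with $w_a=0$ where $V$ vanishes. If $\|z\|_2=1$, then $|f(a)|^p\le w_a$ and $\sum_a|f(a)|^p\ge\sum_aw_a\langle z,u_a\rangle^2=1$. Take $\tau(a)=|\Omega|w_a$. For $p=0$, take a subsequential limit of these functions as $p\downarrow0$. ∎

### 5.2 A rank-one tensor that narrow sketches shrink

Independently for each mode $j$, choose $\kappa_j$ uniformly from $\{0,\dots,\lfloor L\rfloor\}$. Let $x_j$ have a uniformly random support of size $2^{\kappa_j}$, with independent uniform signs on it. Put

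$$Y=x_1\otimes\cdots\otimes x_q,\qquad K=F_p(Y)=2^{\sum_j\kappa_j}.$$

We use a standard anticoncentration bound [14]: a sum of at least $b$ of the $\kappa_j$ takes any given value with probability $O(1/(L\sqrt b))$. For a sufficiently large constant $C$, define

$$\lambda=\lambda(b,d)=\frac{C\log(dqL)}{L\sqrt b}.$$

**Lemma 10.** Let $|J|\ge b$, $x=\bigotimes_{j\in J}x_j$ and $k=F_p(x)$. Let $V\subseteq\mathbb R^{[n]^J}$ have dimension at most $d$. There is an event $G_J$, depending only on $x$ and of probability at least $1-1/(100q)$, such that

$$\mathbb E\big[\mathbf 1_{G_J}|\langle f,x\rangle|^p/k\big]\le\lambda\operatorname{avg}|f|^p\qquad\text{for all }f\in V.$$

*Proof.* Given $k$, each coordinate lies in the support of $x$ with probability $k/n^{|J|}$. Given the support, the signs are pairwise independent. So every function $f'$ satisfies

$$\mathbb E\big[|\langle f',x\rangle|^p\,\big|\,k\big]\le k\operatorname{avg}|f'|^p,\qquad \mathbb E\big[\langle f',x\rangle^2\,\big|\,k\big]=k\operatorname{avg}|f'|^2.\tag{10}$$

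Take $\tau$ from Lemma 9. Let $G_J$ be the event that the support of $x$ avoids $\{\tau>100qdk\}$. This set has density at most $1/(100qk)$, so $G_J$ has the required probability.

Define $\gamma$ by $\gamma^{1-p/2}=1/(qL)$, and put $\phi=\operatorname{avg}|f|^p$. Let $f_1$ be the part of $f$ on $\{\tau\le\gamma k\}$, and let $f_2$ be the part on $\{\gamma k<\tau\le100qdk\}$. On $G_J$,

$$|\langle f,x\rangle|^p\le2|\langle f_1,x\rangle|^p+2|\langle f_2,x\rangle|^p.$$

A given coordinate lies in the second range for only $O(\log(dqL))$ values of $\log k$. By (10) and anticoncentration,

$$\mathbb E\big[|\langle f_2,x\rangle|^p/k\big]=O\Big(\frac{\log(dqL)}{L\sqrt b}\Big)\phi .$$

Now consider $f_1$. If $p>0$, then $|f_1|\le(\gamma k\phi)^{1/p}$ pointwise. By (10), $\mathbb E[\langle f_1,x\rangle^2\mid k]\le(k\phi)^{2/p}\gamma^{2/p-1}$. Jensen's inequality gives

$$\mathbb E\big[|\langle f_1,x\rangle|^p/k\big]\le\gamma^{1-p/2}\phi=\phi/(qL).$$

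If $p=0$, the same bound holds because $f_1\ne0$ forces $1/k\le\gamma\phi$. Since $q\ge\sqrt b$, the lemma follows. ∎

Call $S$ *$(r,b,d)$-thin* if there are $r$ disjoint sets $J\subseteq[q]$, each with $|J|\ge b$ and $\dim V_J\le d$.

**Lemma 11.** If $S$ is $(r,b,d)$-thin, there is an event $G$ of probability at least $0.99$ such that every $f$ in the row space of $S$ satisfies

$$\mathbb E\big[\mathbf 1_G|\langle f,Y\rangle|^p/K\big]\le\lambda^r\operatorname{avg}|f|^p.$$

*Proof.* Let $G$ be the intersection of the $r$ events $G_J$. Contracting $f$ against any fixed vectors in the modes outside $J$ gives an element of $V_J$. We can therefore integrate out the independent blocks one at a time, using Lemma 10. Each step replaces a block by a uniform average over its indices and contributes a factor $\lambda$. The remaining modes contribute a factor at most $1$, by the first inequality of (10). ∎

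### 5.3 Hiding the tensor in noise

**Proposition 12.** Let $qL\ge20$. Suppose a random sketch always has rank at most $m$ and is always $(r,b,d)$-thin. If it supports a $D$-estimator or a $D$-sampler, then

$$Dm\log(2m)\,qL=\Omega(\lambda^{-r}).\tag{11}$$

*Proof.* Suppose that $\delta=Dm\log(2m)\,qL\,\lambda^r$ is smaller than a sufficiently small constant. We construct numbers $\Theta,\alpha>0$, which may depend on $K$, and a noise tensor $W$ that is independent of $Y$ given $K$. The pair $(Y,W)$ is independent of $S$. They will satisfy:

(A) $F_p(\alpha Y)=1000D\Theta$ and $\Pr[F_p(W)\le\Theta]\ge0.99$.

(B) The laws of $(S,Y,SW)$ and $(S,Y,S(W+\alpha Y))$ are within $0.05$ in total variation.

*Why this is a contradiction.* When $F_p(W)\le\Theta$, (5) gives $F_p(W+\alpha Y)\ge900D\Theta$. Comparing a $D$-estimate with $D\Theta$ would therefore distinguish the two laws with advantage at least $1/3-0.02$.

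On the same event, the mass of $W+\alpha Y$ outside $\operatorname{supp}Y$ is at most $\Theta$. So a $D$-sampler run on $W+\alpha Y$ outputs an element of $\operatorname{supp}Y$ with probability at least $0.48$. Run on $W$, it does so with probability at most

$$\mathbb EK/N\le\min(3/4,\,2/L)^q\le1/4 .$$

Either conclusion contradicts (B).

*Construction for $p=0$.* Put $\Theta=K/(1000D)$. Let $W$ be the sum of $\lfloor\Theta\rfloor$ independent uniformly chosen coordinate vectors, with independent standard Gaussian coefficients. Then (A) holds for any $\alpha>0$.

Fix $S$ and a possible value $k$ of $K$. Draw the noise coordinates for that value independently of $Y$, and let $E$ be the span of the corresponding columns of $S$. Among any collection of columns, at most $m$ lie outside the span of the others. By exchangeability, the expected fraction of columns of $S$ outside $E$ is at most $m/(\lfloor\Theta\rfloor+1)\le1000Dm/k$.

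Given $E$, choose a linear functional that vanishes on $E$ but on none of the finitely many possible values of $SY$ outside $E$. Apply Lemma 11 to its composition with $S$, and then average over $E$. This gives

$$\Pr[G,\ K=k,\ SY\notin E]\le1000Dm\lambda^r.$$

There are at most $qL+1$ values of $k$, so $\Pr[SY\notin E]\le0.01+O(\delta)$.

Given the noise coordinates, $SW$ is a nondegenerate Gaussian on $E$. When $SY\in E$, shifting it by $\alpha SY$ changes its law by $o(1)$ as $\alpha\to0$. Dominated convergence gives (B) for small enough $\alpha$.

*Construction for $p>0$.* Let $W_i=g_iU_i^{-1/p}$, where the $g_i$ are standard Gaussian, the $U_i$ are uniform on $(0,1)$, and all are independent. Put

$$\Theta=200N\ln(200N),\qquad \alpha^p=1000D\Theta/K.$$

With probability at least $1-1/200$, every $U_i$ is at least $1/(200N)$. The expectation of $F_p(W)$ restricted to this event is at most $N\ln(200N)$. This proves (A).

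Fix $S\neq0$. Deleting dependent rows and changing basis affect neither (B) nor the row space. By Lemma 9, we may assume that the nonzero columns are $w_i^{1/p}u_i$, with $\sum_iw_iu_iu_i^\top=I$ and $\sum_iw_i\le m$. Given $U$, the vector $SW$ is Gaussian with covariance

$$\Sigma=\sum_i(w_i/U_i)^{2/p}u_iu_i^\top .$$

Let $\beta=8\ln(100m)$ and $\rho_i=\min(1,\beta w_i)$. Since $w_i/\rho_i\ge1/\beta$,

$$\Sigma\succeq\beta^{-2/p}\sum_i\mathbf 1[U_i\le\rho_i]\,\frac{w_i}{\rho_i}\,u_iu_i^\top .$$

We use the matrix Chernoff bound [19]. It states that if independent positive semidefinite matrices of order at most $m$ have norm at most $1/\beta$, and their expectations sum to $I$, then their sum is at least $I/2$ except with probability $me^{-\beta/8}$. Our summands with $\rho_i<1$ satisfy the norm bound. The others are deterministic and can be split into small pieces. Hence $\Sigma\succeq\beta^{-2/p}I/2$ with probability at least $0.99$.

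On that event, a shift by $\alpha SY$ changes the law of $SW$ by at most $\beta^{1/p}\|\alpha SY\|_2$ in total variation. Apply Lemma 11 to $f=z^\top S$ and average over a standard Gaussian vector $z$. This gives

$$\mathbb E\big[\mathbf 1_G\|SY\|_2^p/K\big]\le\lambda^rm/N .$$

Consequently

$$\mathbb E\big[\mathbf 1_G\,\beta\|\alpha SY\|_2^p\big]\le1000\beta D\Theta\lambda^rm/N=O(\delta).$$

By Markov's inequality, $\beta^{1/p}\|\alpha SY\|_2\le0.01$ with probability at least $0.98$. This proves (B). ∎

### 5.4 Proof of Theorem 2

Suppose the width and $D$ are both at most $B=2^{c\Phi}$. We contradict (11), with $m\le B$, when $c$ is small and $\Phi$ is large.

**The case $q\le L$.** The leaves of the tree show that $S$ is $(q,1,B)$-thin. Put $x=L/q\ge1$, so that $\Phi=q\log(2x)\le2L$. For small $c$ and large $\Phi$,

$$\lambda\le\frac{Cc\log(2x)}x+\frac{2C\log L}L\le(2x)^{-0.9}.$$

Thus $\lambda^{-q}\ge2^{0.9\Phi}$. On the other hand, $qL=q^2x\le\Phi^22^{\Phi/2}$. So the left side of (11) is $O(\Phi^32^{(1/2+2c)\Phi})$, a contradiction.

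**The case $q>L$.** First observe that

$$\dim V_{J\setminus J'}\le\dim V_J\cdot\dim V_{J'}\qquad\text{for }J'\subset J.\tag{12}$$

To see this, view each element of a basis of $V_J$ as a matrix with rows indexed by $[n]^{J'}$. Its columns lie in $V_{J'}$, so its rank is at most $\dim V_{J'}$. The rows of these matrices span $V_{J\setminus J'}$.

Now fix an integer $b\ge1$. While at least $b$ leaves are unassigned, select a deepest node with at least $b$ unassigned leaves below it, and make those leaves a block. Each block has size in $[b,2b)$, so there are at least $(q-b)/(2b)$ blocks.

A block is the leaf set of its node minus the leaf sets of the maximal previously selected nodes below it. Each selected node is subtracted at most once in this way. So at least half the blocks involve at most one subtraction. By (12), $S$ is $(r,b,B^2)$-thin with $r=\lceil(q-b)/(4b)\rceil$.

Take $b=\lceil q/\Phi\rceil\le2q/\Phi$. Then $r\ge\Phi/8-1$. Since $\Phi^3=qL^2$, we also have $L\sqrt b\ge\Phi$ and $qL\le\Phi^3$. Hence

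$$\lambda\le C(2c\Phi+3\log\Phi)/\Phi\le1/2 .$$

The right side of (11) is $\Omega(2^{\Phi/8})$, while its left side is $O(\Phi^42^{2c\Phi})$. This is a contradiction. ∎

**Remark.** The random order in Theorem 1 is essential. Suppose $q\ge L$ and the tree is fixed in advance. Form the blocks above with $b=\lceil\sqrt{q/L}\rceil$. Merge $b$ modes from each of the $r=\Theta(\sqrt{qL})$ blocks into one mode of size $n^b$, and fix the indices in all other modes. Proposition 12, applied to these $r$ modes, shows that constant-factor estimation then needs width $2^{\Omega(\sqrt{qL})}$.

### 5.5 Proof of Theorem 3

A Khatri–Rao matrix with $m$ rows is $(q,1,m)$-thin, so $\lambda=O(\log(mL)/L)$. Part 1 is immediate if $m>L^q$, and otherwise it follows from (11).

For part 2, take $p=1$ and let $a$ be the sum of the absolute values of all entries of $S$. Summing Lemma 11 over the rows shows that, with probability at least $0.98$,

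$$\|SY\|_1\le100\lambda^q(a/N)\|Y\|_1.$$

Let $W$ have independent standard Cauchy entries. By truncation as above, $\|W\|_1=O(N\log N)$ with probability at least $0.99$.

For each row $f$, the variable $\langle f,W\rangle/\|f\|_1$ is standard Cauchy. It has absolute value below $1/200$ with probability at most $1/200$. Weight the rows by $\|f\|_1$ and apply Markov's inequality. This gives $\|SW\|_1\ge a/400$ with probability at least $0.99$.

With positive probability, these three events hold together with the embedding guarantees for both $Y$ and $W$. The guarantee for $W$ gives $a/N=O(D\log N)$. The guarantee for $Y$ gives $1\le100\lambda^qa/N$. Therefore $D=\Omega(\lambda^{-q}/(qL))$, as claimed. ∎
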